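\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{lmodern}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Endomorphism algebras of admissible $p$-adic representations of reductive groups over function fields}
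\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
By a theorem of Dospinescu and Schraen, admissible $p$-adic Banach space representations of $p$-adic Lie groups satisfy Schur's lemma. We show that the lemma fails for every isotropic reductive group over a local field of characteristic $p$, and for the free pro-$p$ group on three generators. An absolutely irreducible admissible representation of such a group can have transcendental endomorphisms, and even nonzero endomorphisms which are not invertible. Irreducible representations with transcendental endomorphisms occur in the completed cohomology of every torsion-free cocompact lattice of $\PGL_2(\mathbb{F}_q((t)))$.
\end{abstract}

\section{Introduction}

Schneider and Teitelbaum \cite{ST} introduced admissibility in order to obtain a manageable theory of representations on $p$-adic Banach spaces. Some condition is needed: even $\zp$ has many infinite dimensional irreducible Banach space representations \cite{Dia}. Their condition makes sense for any locally profinite group, and spaces of $p$-adic automorphic forms on compact quotients satisfy it over function fields as well as over number fields. Modulo $p$, much of the theory of reductive groups does not see the characteristic of the local field. The classification of \cite{AHHV} holds in both cases, and the known failures of Schur's lemma (see \cite{LS}) concern non-admissible representations. One may therefore hope that admissibility guarantees Schur's lemma for Banach space representations in both cases too. The purpose of this paper is to show that it does not.

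Let $L$ be a finite extension of $\qp$ and let $G$ be a locally profinite group. A continuous representation $\Pi$ of $G$ on an $L$-Banach space is called admissible if, for some compact open subgroup $H$, it is $H$-equivariantly isomorphic to a closed subspace of a finite power of $C(H,L)$. When $G$ is a $p$-adic Lie group, Dospinescu and Schraen \cite[theorem 1.1]{DS} prove three things about an irreducible admissible $\Pi$. The algebra $\End_{L[G]}(\Pi)$ is a division algebra of finite dimension over $L$. It equals $L$ exactly when $\Pi$ is absolutely irreducible. Finally, $\Pi$ splits into finitely many absolutely irreducible representations over some finite extension of $L$. Their proof uses locally analytic vectors and the Quillen lemma of Ardakov and Wadsley \cite{AW}. We show that all three conclusions fail in equal characteristic.

\begin{theorem}\label{main}
Let $G$ be one of the following groups:

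a) $\mathbf{G}(F)$, where $F$ is a local field of characteristic $p$ and $\mathbf{G}$ is an isotropic connected reductive group over $F$;

b) the free pro-$p$ group on three generators.

\noindent In case a), assume that the residue field of $L$ is large enough in terms of $\mathbf{G}$ (four elements suffice if $\mathbf{G}$ is split). Then $G$ has irreducible admissible unitary Banach space representations $\Pi_1,\Pi_2,\Pi_3$ over $L$ with the following properties.

1) $\Pi_1$ is absolutely irreducible, and $\End_{L[G]}(\Pi_1)$ is a transcendental field extension of $L$.

2) $\Pi_2$ is absolutely irreducible, and has a nonzero equivariant endomorphism which is not invertible.

3) $\End_{L[G]}(\Pi_3)$ is a field containing an algebraic closure of $L$. There is no finite extension $L'/L$ such that $\Pi_3\otimes_L L'$ is a finite direct sum of absolutely irreducible representations.
\end{theorem}

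By inflation, case b) covers every profinite group with that free pro-$p$ group as a quotient. An example is the absolute Galois group of a $p$-adic field $K\neq\qp$ which does not contain a primitive $p$-th root of unity. Case a), combined with \cite{DS}, decides the question for all isotropic reductive groups over local fields.

\begin{corollary}\label{iff}
Let $F$ be any nonarchimedean local field and let $\mathbf{G}$ be an isotropic connected reductive group over $F$. The following statements are equivalent, where $\Pi$ runs over the irreducible admissible Banach space representations of $\mathbf{G}(F)$ over all finite extensions of $\qp$.

1) The characteristic of $F$ is not $p$.

2) The endomorphism algebra of every $\Pi$ is finite dimensional.

3) The endomorphism algebra of every $\Pi$ is a division algebra.

4) Every absolutely irreducible $\Pi$ has only scalar endomorphisms.
\end{corollary}

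Such representations cannot be avoided by restricting to those which occur in spaces of automorphic forms. If $\Gamma$ is an arithmetic cocompact lattice, the admissible representation $C(\Gamma\backslash G,L)$ is the completed cohomology of $\Gamma$ in degree zero.

\begin{theorem}\label{lattice}
Let $F$ be a local field of characteristic $p$ and let $\Gamma$ be any torsion-free cocompact lattice in $G=\PGL_2(F)$. For every $L$, the space $C(\Gamma\backslash G,L)$ contains an irreducible closed subrepresentation whose endomorphism algebra is a transcendental field extension of $L$.
\end{theorem}

The starting point of the proofs is that $R[1/p]$ can be a transcendental field extension of $L$ while the ring $R$ is \emph{compact}. Laurent series with logarithmic decay give an example. These series go back to Dwork and Sperber \cite{DwS}, and the fact that they form a field is known from the work of Kramer-Miller \cite{KM}. For other Banach fields whose topology does not come from a valuation, see \cite{Ke}. The most delicate step is to modify the growth condition so that $R[1/p]$ is no longer a field but still has no nontrivial weakly closed ideal. This gives part 2) of theorem \ref{main}.

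Since $1+t\mathbb{F}_q[[t]]$ is an infinite product of copies of $\zp$, the dual of any of these rings is an admissible representation of $F^\times$, and we pass to $G$ by parabolic induction. Irreducibility is deduced from the mod $p$ theory \cite{AHHV}, \cite{Vi2}. For finite dimensional inducing representations of $p$-adic groups this deduction is pointed out by Abe and Herzig \cite{AH}, who prove much finer results in that setting. Submodules of smooth induced representations are studied in \cite{AHV}. Theorem \ref{lattice} uses Hida's projector \cite{Hi} and the idea behind Emerton's adjunction formula for ordinary parts \cite{Em}.

Our results mark the boundary of the theorem of \cite{DS}. They do not strengthen it for $p$-adic Lie groups, and they say nothing about the conjecture on locally analytic vectors stated in that paper. Our method also does not reach compact semisimple groups, such as $\SL_2(\mathbb{F}_p[[t]])$, and we leave open the following possible converse to \cite{DS}.

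\begin{question}
Let $H$ be a topologically finitely generated pro-$p$ group, all of whose irreducible admissible Banach space representations have finite dimensional endomorphism algebras. Is $H$ a $p$-adic Lie group?
\end{question}

\subsection{Notations and conventions}

We write $O_L$, $\varpi$ and $k$ for the ring of integers, a uniformizer and the residue field of $L$, and $v$ for the valuation with $v(\varpi)=1$. Maps between Banach spaces are continuous, and irreducible means topologically irreducible. A representation is absolutely irreducible if it stays irreducible over every finite extension of $L$. It is unitary if its topology is defined by an invariant norm, whose unit ball is then denoted by $\Pi^\circ$.

Except in corollary \ref{iff}, $F$ is a local field of characteristic $p$, with ring of integers $O_F$, uniformizer $\pi_F$ and residue field of order $q$. A reductive group is isotropic if it contains a nontrivial split torus, which may be central. Groups act on functions by right translation.

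\section{Preliminaries}

\subsection{Compact domains and duality}

\begin{definition}
A \emph{compact domain} is a commutative metrizable profinite $O_L$-algebra $R$ which is an integral domain of characteristic zero. It is \emph{simple} if $0$ and $R$ are the only closed ideals $\mathfrak{a}$ such that $R/\mathfrak{a}$ has no $p$-torsion. It is \emph{absolutely simple} if it is simple and $R\otimes_{O_L}O_{L'}$ is a domain for every finite extension $L'/L$.
\end{definition}

A commutative profinite ring is a product of local rings. Hence a compact domain is local, and $1+\mm_R$ is a pro-$p$ group. If $R[1/p]$ is a field, then $R$ is simple. If $R$ is absolutely simple, then each $R\otimes_{O_L}O_{L'}$ is a simple compact domain over $O_{L'}$. Indeed, it is a domain integral over $R$, so each of its nonzero ideals meets $R$ nontrivially.

A torsion-free profinite $O_L$-module is a product of copies of $O_L$ (see \cite[section 1]{ST}). We use this in two ways. First, $\mm_R$ contains a sequence $(r_i)_{i\ge 0}$ which tends to $0$ and spans a dense $O_L$-submodule of $\mm_R$. If the residue field of $R$ is $k$, then $1$ and the elements $1+r_i$ span a dense submodule of $R$. Second,
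$$\sigma_R^\circ=\Hom^{\rm cont}_{O_L}(R,O_L)$$
is the unit ball of a Banach space $\sigma_R$. The dual of $\sigma_R$ is $R[1/p]$, with unit ball $R$. The ring $R$ acts on $\sigma_R$ by $(rx)(r')=x(rr')$. The quotient $\sigma_R^\circ/\varpi^n=\Hom^{\rm cont}_{O_L}(R,O_L/\varpi^n)$ is a union of finite discrete $R$-modules, so the action map $R\times\sigma_R\to\sigma_R$ is continuous.

\begin{lemma}\label{dual}
Let $R$ be a compact domain, and let $\Sigma\subset R$ span a dense $O_L$-submodule.

1) The commutant of $\Sigma$ in $\End_L(\sigma_R)$ is $R[1/p]$.

2) If $R$ is simple, the only closed subspaces of $\sigma_R$ stable under $\Sigma$ are $0$ and $\sigma_R$.
\end{lemma}

\begin{proof}
By continuity we may replace $\Sigma$ by $R$. The transpose of an $R$-linear endomorphism of $\sigma_R$ is an $R$-linear endomorphism of $R[1/p]$, hence the multiplication by an element. This proves 1).

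Let $W\neq\sigma_R$ be a closed $R$-stable subspace. Its orthogonal $\mathfrak{a}\subset R$ is a closed ideal with $R/\mathfrak{a}$ torsion-free, and $\mathfrak{a}\ne0$ by the Hahn--Banach theorem. If $R$ is simple, then $\mathfrak{a}=R$ and $W=0$.
\end{proof}

\subsection{Parabolic induction}\label{parab}

Let $\mathbf{G}$ be a connected reductive group over $F$, let $\mathbf{S}$ be a maximal split torus with centralizer $\mathbf{Z}$, and let $\mathbf{B}=\mathbf{Z}\mathbf{U}$ be a minimal parabolic subgroup. Let $\mathbf{N}$ be the unipotent radical of the opposite parabolic. We drop the boldface for groups of $F$-points. The group $Z$ has a unique maximal compact subgroup $Z^0$. It is open and normal, and $Z/Z^0$ is free abelian of finite rank.

For a simple root $\alpha$, let $G'_\alpha$ be the subgroup generated by the root groups $U_\alpha$ and $U_{-\alpha}$. There is a nonzero cocharacter $\lambda_\alpha$ of $\mathbf{S}$ with $\lambda_\alpha(F^\times)\subset Z\cap G'_\alpha$, because $G'_\alpha$ contains the image of a split $\SL_2$ (see \cite[th\'eor\`eme 7.2]{BT}). If $\mathbf{G}$ is split, we take $\lambda_\alpha=\alpha^\vee$.

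Let $\tau$ be a smooth $O_L[Z]$-module or a unitary Banach space representation of $Z$, inflated to $B$. We write $\Ind\tau$ for the space of continuous $f:G\to\tau$ with $f(bg)=bf(g)$. The map $G\to B\backslash G$ has a continuous section, which identifies $\Ind\tau$ with $C(B\backslash G,\tau)$. Hence $\Ind$ is exact on smooth modules and commutes with increasing unions. For a unitary $\sigma$, the representation $\Ind\sigma$ is unitary, with unit ball $\Ind\sigma^\circ$, and
$$(\Ind\sigma^\circ)/\varpi^n=\Ind(\sigma^\circ/\varpi^n).$$
Fix a compact open subgroup $N_0$ of $N$. For $x\in\tau$, let $f_x\in\Ind\tau$ be the function supported on $BN_0$ and equal to $x$ on $N_0$.

We call a smooth character $\bar\chi:Z\to k^\times$ \emph{generic} if it is nontrivial on $Z\cap G'_\alpha$ for every simple root $\alpha$. We need two results of the mod $p$ theory, both proved in the references for local fields of any characteristic. The first is \cite[theorem 5.3]{Vi2}, and the second is a special case of the main theorem of \cite{AHHV}.

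\begin{theorem}\label{modp}
1) For every $n\geq1$, the functor $\Ind$ is fully faithful on smooth $(O_L/\varpi^n)[Z]$-modules.

2) If $\bar\chi$ is generic, then $\Ind\bar\chi$ is absolutely irreducible.
\end{theorem}

\begin{lemma}\label{sub}
Let $\bar\chi$ be generic. Let $\tau$ be a smooth $(O_L/\varpi^n)[Z]$-module which is a union of finite submodules, all of whose composition factors are $\bar\chi$. Then every $G$-stable $O_L$-submodule $V\subset\Ind\tau$ equals $\Ind\tau'$, where $\tau'=\{f(1):f\in V\}$.
\end{lemma}

\begin{proof}
Intersecting $V$ with the inductions of the finite submodules, we may assume that $\tau$ is finite. Since $f(g)=(gf)(1)$, we have $V\subset\Ind\tau'$. The module $\Ind\tau'$ has finite length, with all composition factors isomorphic to $\Ind\bar\chi$. If $V\neq\Ind\tau'$, there is thus a nonzero map $\Ind\tau'\to\Ind\bar\chi$ which kills $V$. By theorem \ref{modp} it is induced by a nonzero map $\tau'\to\bar\chi$. This map kills $f(1)$ for all $f\in V$, which contradicts the definition of $\tau'$.
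\end{proof}

\section{Proof of the main theorem}

\subsection{Three compact domains}

The aim of this section is to construct the rings which will occur as endomorphism algebras.

\begin{theorem}\label{rings}
There are compact domains $R_1,R_2,R_3$ with residue field $k$ such that:

1) $R_1$ is absolutely simple, and $R_1[1/p]$ is a transcendental field extension of $L$;

2) $R_2$ is absolutely simple, and $R_2[1/p]$ is not a field;

3) $R_3[1/p]$ is a field containing an algebraic closure of $L$.
\end{theorem}

Let $\mathcal{E}$ be the ring of series $\sum_{i\in\mathbb{Z}}a_iX^{-i}$ whose coefficients $a_i\in L$ are bounded and tend to $0$ as $i\to+\infty$. It is a complete discretely valued field with uniformizer $\varpi$ and residue field $k((X))$. Its ring of integers $O_{\mathcal{E}}$ is defined by $a_i\in O_L$. For $L'/L$ finite, $\mathcal{E}\otimes_LL'$ is the analogous field over $L'$. In particular $L$ is algebraically closed in $\mathcal{E}$.

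A \emph{weight} is a nondecreasing, unbounded, subadditive function $c:\mathbb{R}\to\mathbb{R}_{\geq0}$ which vanishes exactly on $(-\infty,0]$. For a weight $c$ we put
$$R_c=\Big\{\sum_{i\in\mathbb{Z}}a_iX^{-i}\ :\ v(a_i)\geq c(i)\text{ for all }i\Big\}\subset O_{\mathcal{E}},$$
with the topology of coefficientwise convergence.

\begin{lemma}\label{weight}
The ring $R_c$ is a compact domain with residue field $k$, and $R_c\otimes_{O_L}O_{L'}$ is a domain for every finite $L'/L$. Every nonzero element of $R_c[1/p]$ is the product of a unit of $R_c[1/p]$ and an element $1-y$ with $y\in R_c[1/p]\cap\varpi O_{\mathcal{E}}$.
\end{lemma}

\begin{proof}
By subadditivity, $R_c$ is a subring of $O_{\mathcal{E}}$. As a topological module it is a countable product of copies of $O_L$. A coefficient of a product is a sum $\sum_{i+j=m}a_ib_j$ whose terms have valuation at least $c(i)+c(j)$. This bound tends to infinity with $|i|$, so multiplication is continuous. Thus $R_c$ is a compact totally disconnected ring, hence profinite. Reducing $a_0$ modulo $\varpi$ gives a continuous homomorphism onto $k$. The ring $R_c\otimes_{O_L}O_{L'}$ embeds in the field $\mathcal{E}\otimes_LL'$.

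The elements $\varpi$ and $X$ are units of $R_c[1/p]$. Multiplying by their powers, we may assume that a given nonzero $f$ lies in $O_{\mathcal{E}}$ and reduces to a unit of $k[[X]]$. The part $f_+$ of $f$ with $i\leq0$ is then a unit of $O_L[[X]]\subset R_c$, and $f/f_+\in1+\varpi O_{\mathcal{E}}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{rings}]
\textbf{Step 1} Let $R_1=R_c$, where $c(x)=\log_2(1+x)$ for $x\geq0$. To see that $R_1[1/p]$ is a field, it suffices by lemma \ref{weight} to invert $1-y$, for $y=\sum a_iX^{-i}\in\varpi^{-C}R_1\cap\varpi O_{\mathcal{E}}$ and $C\geq0$ an integer. Consider a nonzero term $a_{i_1}\cdots a_{i_n}X^{-i}$ in the expansion of $y^n$, and put $u_j=v(a_{i_j})\geq1$. Then
$$1+\max(i,0)\leq\sum_{j=1}^n\big(1+\max(i_j,0)\big)\leq2^C\sum_{j=1}^n2^{u_j}\leq2^{C+u_1+\dots+u_n}.$$
Hence $y^n\in\varpi^{-C}R_1$ for all $n$. The series $\sum y^n$ converges in $O_{\mathcal{E}}$, and its sum lies in $\varpi^{-C}R_1$ too. So $R_1[1/p]$ is a field. It contains the transcendental element $X$, and $R_1$ is absolutely simple by lemma \ref{weight}.

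\textbf{Step 2} We now define $R_2$. Put $B_0=1$ and, for $j\geq1$,
$$w_j=(j+1)!,\qquad A_j=w_jB_{j-1},\qquad B_j=w_{j+1}B_{j-1}=(j+2)A_j.$$
Then $A_j<B_j<A_{j+1}$. Let $c(x)=x$ on $[0,B_1]$ and, for $j\geq1$, let
$$c(x)=w_{j+1}\ \text{ on }[B_j,A_{j+1}],\qquad c(x)=x/B_j\ \text{ on }[A_{j+1},B_{j+1}].$$
This function is continuous, nondecreasing and unbounded. It is subadditive because $c(x)/x$ is nonincreasing on $(0,\infty)$. So it defines a weight, and we set $R_2=R_c$. We have $c(A_j)=w_j$ and $c(B_j)=(j+2)w_j$. To the right of $B_j$ all slopes are at most $1/B_j$, so
\begin{equation}\label{slope}
c(x+x')\leq c(x)+\max(x',0)/B_j\qquad\text{for }x\geq B_j,\ x'\in\mathbb{R}.
\end{equation}

\textbf{Step 3} The ring $R_2[1/p]$ is not a field. Consider
$$y=\sum_{j\geq1}\varpi^{w_j-1}X^{-A_j}\in\varpi^{-1}R_2\cap\varpi O_{\mathcal{E}}.$$
The ratios $\rho_j=(w_j-1)/A_j$ lie in $[1/(2B_{j-1}),1/B_{j-1})$, so they decrease strictly. The coefficient of $X^{-B_j}$ in $(1-y)^{-1}=\sum y^n$ is a sum over the finite sequences $(j_1,\dots,j_n)$ with $A_{j_1}+\dots+A_{j_n}=B_j$. Since $A_{j+1}>B_j$, all the indices are at most $j$. The corresponding term has valuation $\sum_l\rho_{j_l}A_{j_l}\geq\rho_jB_j$, with equality only for the constant sequence $(j,\dots,j)$ of length $j+2$. The coefficient therefore has valuation
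$$(j+2)(w_j-1)=c(B_j)-(j+2).$$
As $j$ is arbitrary, $(1-y)^{-1}\notin R_2[1/p]$.

\textbf{Step 4} The ring $R_2$ is simple. Let $\mathfrak{a}\neq0$ be a closed ideal with $R_2/\mathfrak{a}$ torsion-free, so that $\mathfrak{a}=R_2\cap\mathfrak{a}[1/p]$. By lemma \ref{weight}, $\mathfrak{a}[1/p]$ contains an element $1-y$ with $y=\sum a_iX^{-i}\in\varpi^{-C}R_2\cap\varpi O_{\mathcal{E}}$ for some integer $C\geq0$. Put
$$y_j=\sum_{i\leq B_j}a_iX^{-i},\qquad g_j=(1-y_j)^{-1}=\sum_ib_iX^{-i}.$$
Since $y_j^n\in\varpi^nX^{-nB_j}O_L[[X]]$, we have $v(b_i)\geq\max(i,0)/B_j$. By (\ref{slope}), $c(i)\leq c(B_j)+v(b_i)$. So $g_j\in R_2[1/p]$.

Let $z_j=(y-y_j)g_j$. It is a sum of terms $a_ib_{i'}X^{-(i+i')}$ with $i>B_j$, and by (\ref{slope}) again
$$v(a_ib_{i'})\geq c(i)-C+\max(i',0)/B_j\geq c(i+i')-C.$$
Thus $\varpi^Cz_j\in R_2$, with $C$ independent of $j$. As $(1-y)g_j=1-z_j$, we obtain
$$\varpi^C(1-z_j)\in R_2\cap\mathfrak{a}[1/p]=\mathfrak{a}.$$
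Now $z_j\to0$ in $O_{\mathcal{E}}$, hence coefficientwise. Since $\mathfrak{a}$ is closed, it contains $\varpi^C$, and so $\mathfrak{a}=R_2$. By lemma \ref{weight}, $R_2$ is absolutely simple.

\textbf{Step 5} Write an algebraic closure of $L$ as a union of finite extensions $L=L_0\subset L_1\subset\cdots$, and let
$$R_3=\Big\{\sum_{n\geq0}\varpi^nx_n\ :\ x_n\in O_{L_n}\Big\}\subset O_{\mathbb{C}_p}.$$
This is a subring, and it is compact as a continuous image of $\prod_nO_{L_n}$. So it is a compact domain with residue field $k$, and $R_3[1/p]$ contains every $L_n$.

Let $x=\sum\varpi^nx_n$ be nonzero, and choose an integer $C\geq v(x)$. The partial sum $s=\sum_{n\leq C}\varpi^nx_n\in L_C$ has the same valuation as $x$. Hence $x=s(1-y)$, where $y=\sum_{n>C}\varpi^{n-C}x'_n$ with $x'_n\in O_{L_n}$. A product of terms of $y$ whose largest index is $n$ lies in $\varpi^{n-C}O_{L_n}\subset\varpi^{-C}R_3$. As $\varpi^{-C}R_3$ is a closed subgroup of $\mathbb{C}_p$, it contains $\sum y^m$. So $x$ is invertible in $R_3[1/p]$.
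\end{proof}

\subsection{Realizing compact domains as endomorphism algebras}

We first treat parabolic induction, with the notation of section \ref{parab}. Let $R$ be a compact domain. A continuous character $\chi:Z\to R^\times$ is called \emph{generating} if its values span a dense $O_L$-submodule of $R$. It makes $\sigma_R$ a unitary representation of $Z$, and we write $\Pi_\chi=\Ind\sigma_R$.

\begin{proposition}\label{ps}
Let $\chi$ be a generating character.

1) We have $\End_{L[G]}(\Pi_\chi)=R[1/p]$.

2) If $\chi(Z^0)$ spans a dense submodule of $R$, then $\Pi_\chi$ is admissible.

3) If $R$ is simple with residue field $k$ and the reduction $\bar\chi$ of $\chi$ is generic, then $\Pi_\chi$ is irreducible.
\end{proposition}

\begin{proof}
Write $\sigma=\sigma_R$ and $\tau_n=\sigma^\circ/\varpi^n$.

1) Let $u$ be an endomorphism, scaled so that it preserves $\Pi_\chi^\circ$. By theorem \ref{modp}, its reduction modulo $\varpi^n$ is induced by a unique endomorphism $u_n$ of $\tau_n$. The $u_n$ are compatible, so $u$ is induced by an endomorphism of the $Z$-representation $\sigma$. We conclude by lemma \ref{dual}.

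2) For $f\in\Pi_\chi$, let $\tilde f\in C(G,L)$ be the function $g\mapsto f(g)(1)$. Then $\tilde f(zg)=f(g)(\chi(z))$ for $z\in Z$. Choose a compact set $\Omega$ with $G=B\Omega$. Our hypothesis gives
$$\|f\|=\sup_{g\in\Omega}\|f(g)\|=\sup_{g\in Z^0\Omega}|\tilde f(g)|.$$
For any compact open subgroup $H$, the compact set $Z^0\Omega$ is covered by finitely many cosets $g_iH$. Restricting $\tilde f$ to these cosets embeds $\Pi_\chi$ isometrically and $H$-equivariantly in a finite power of $C(H,L)$.

3) Let $W\neq0$ be a closed subrepresentation and put $W^\circ=W\cap\Pi_\chi^\circ$. Let $\Lambda\subset\sigma^\circ$ be the closure of $\{f(1):f\in W^\circ\}$. It is a nonzero $Z$-stable submodule, and $W^\circ\subset\Ind\Lambda$. By lemma \ref{sub}, the image of $W^\circ$ in $\Ind\tau_n$ is induced from the image of $\Lambda$ in $\tau_n$. Hence $\Ind\Lambda\subset W^\circ+\varpi^n\Pi_\chi^\circ$ for all $n$, and so $W^\circ=\Ind\Lambda$.

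The map $x\mapsto f_x$ is an isometry. So $\sigma'=\{x\in\sigma:f_x\in W\}$ is a closed subspace of $\sigma$, and its unit ball is $\Lambda$. It is therefore nonzero and $Z$-stable. By lemma \ref{dual}, $\Lambda=\sigma^\circ$, and $W=\Pi_\chi$.
\end{proof}

Suppose now that $\mathbf{G}$ is isotropic. The $F$-rational characters of $\mathbf{Z}$ restrict to a subgroup of finite index in $X^*(\mathbf{S})$. We can thus fix a rational character $\nu$ of $\mathbf{Z}$, nontrivial on $\mathbf{S}$, such that $n_\alpha=\langle\nu,\lambda_\alpha\rangle\neq0$ for all simple roots $\alpha$. The assumption on $L$ in theorem \ref{main} is that
\begin{equation}\label{large}
|k|-1>|n_\alpha|\quad\text{for every simple root }\alpha.
\end{equation}
If $\mathbf{G}$ is split and not a torus, the sum of the positive roots gives $n_\alpha=2$, so $|k|\geq4$ suffices.

\begin{theorem}\label{real}
Let $G$ and $L$ be as in theorem \ref{main}, and let $R$ be a simple compact domain with residue field $k$. There is an irreducible admissible unitary representation $\Pi$ of $G$ with $\End_{L[G]}(\Pi)=R[1/p]$. If $R$ is absolutely simple, then $\Pi$ is absolutely irreducible.
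\end{theorem}

\begin{proof}
Fix a sequence $(r_i)_{i\geq0}$ which tends to $0$ and spans a dense submodule of $\mm_R$.

\textbf{Case a)} The compact group $K=\nu(Z^0)\subset O_F^\times$ contains $(O_F^\times)^m$ for some $m\geq1$. Its pro-$p$ part is a direct factor. This factor is a closed subgroup of $1+\pi_FO_F\simeq\zp^{\mathbb{N}}$ which contains a copy of $\zp^{\mathbb{N}}$. Being a torsion-free abelian pro-$p$ group of infinite rank, it is an infinite product of copies of $\zp$. There is thus a continuous character $K\to1+\mm_R$ whose image contains all the $1+r_i$.

The image of $Z$ in $F^\times\times Z/Z^0$ is an abelian extension of the free abelian group $Z/Z^0$ by $K$, so it splits. Hence $\nu|_{Z^0}$ extends to a continuous homomorphism $Z\to K$. By composition we get a continuous character $\eta:Z\to1+\mm_R$ such that $\eta(Z^0)$ spans a dense submodule of $R$. Let $\zeta\in O_L^\times$ lift a generator of $k^\times$, and put
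$$\chi(z)=\zeta^{{\rm val}_F(\nu(z))}\,\eta(z).$$
By (\ref{large}), $\bar\chi(\lambda_\alpha(\pi_F))=\bar\zeta^{\,n_\alpha}\neq1$, so $\bar\chi$ is generic. Proposition \ref{ps} shows that $\Pi=\Pi_\chi$ has the required properties.

\textbf{Case b)} Define a continuous function $\psi:\zp\to1+\mm_R$ by $\psi(0)=1$ and $\psi(y)=1+r_i$ if $y\in p^i\zp^\times$. Its values span a dense submodule of $R$. Let the three generators $a,b,\gamma$ act on $\Pi=C(\zp,\sigma_R)$ by
$$(af)(x)=(1+p)^xf(x),\qquad(bf)(x)=\psi(x)f(x),\qquad(\gamma f)(x)=f(x+1).$$
Each $\Pi^\circ/\varpi^n$ is a union of finite stable submodules, on which these operators generate finite $p$-groups. So we get a continuous unitary action of $G$.

Let $\lambda(f)=f(0)(1)$. For $x,y\in\zp$ we have $\lambda(\gamma^yb\gamma^{x-y}f)=f(x)(\psi(y))$. Hence $f\mapsto(g\mapsto\lambda(gf))$ is an equivariant isometry $\Pi\to C(G,L)$, and $\Pi$ is admissible.

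The function $(1+p)^x$ separates the points of $\zp$, so the polynomials in it are dense in $C(\zp,L)$. A closed subrepresentation $W$ is therefore a $C(\zp,L)$-module. If $f\in W$ and $x\in\zp$, then the elements
$$\sum_{0\leq i<p^m}\gamma^{x-i}\big(1_{x+p^m\zp}f\big)$$
of $W$ converge, as $m\to\infty$, to the constant function $f(x)$. So $W=C(\zp,\sigma')$, where $\sigma'$ is the space of constants in $W$. This closed subspace is stable under the values of $\psi$, and lemma \ref{dual} shows that $\Pi$ is irreducible.

An endomorphism of $\Pi$ commutes with $\gamma$, so it preserves the constants. It commutes with $a$, so it is $C(\zp,L)$-linear, and therefore acts pointwise through an endomorphism of $\sigma_R$. The latter commutes with the values of $\psi$, so it lies in $R[1/p]$ by lemma \ref{dual}.

In both cases, $\Pi\otimes_LL'$ is the representation built in the same way from $R\otimes_{O_L}O_{L'}$ and the same $\chi$ or $\psi$. If $R$ is absolutely simple, this ring is a simple compact domain with the same residue field as $L'$. The arguments above then show that $\Pi\otimes_LL'$ is irreducible.
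\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Apply theorem \ref{real} to the rings $R_1,R_2,R_3$ of theorem \ref{rings}. Only the last assertion of 3) needs an argument. Suppose that $\Pi_3\otimes_LL'$ is a direct sum of $s$ absolutely irreducible representations. Then $\Pi_3\otimes_LL''$ is a direct sum of $s$ irreducible representations for every finite $L''\supset L'$. Its endomorphism algebra is the commutative ring $R_3[1/p]\otimes_LL''$, which must therefore have exactly $s$ primitive idempotents. But this ring is a product of $[L'':L]$ fields, because $R_3[1/p]$ contains an algebraic closure of $L$. Taking $[L'':L]>s$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of corollary \ref{iff}]
If $F$ has characteristic $p$, theorem \ref{main} contradicts each of 2), 3) and 4). If $F$ is a finite extension of $\qp$, these statements hold by \cite[theorem 1.1]{DS}.

It remains to treat the case where the residue characteristic of $F$ is not $p$. This is the setting of \cite{Vi1}, and the argument is short. Small compact open subgroups $H$ have pro-order prime to $p$. Averaging a nonzero vector over a small enough $H$ shows that $\Pi^H\neq0$, and $\Pi^H$ is finite dimensional by admissibility. Nonzero endomorphisms of the irreducible $\Pi$ are injective. So the endomorphism algebra embeds in $\End_L(\Pi^H)$ and has no zero divisors, which gives 2) and 3). If $\Pi$ is absolutely irreducible, this algebra remains a division algebra after every finite extension of scalars, so it is $L$.
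\end{proof}

\begin{remark}
Central characters need not exist either. Choose a character $\eta:F^\times\to R_1^\times$ such that $\eta(O_F^\times)$ spans a dense submodule of $R_1$, and let $\GL_n(F)$ act on $\sigma_{R_1}$ through $\eta\circ\det$. This representation is admissible and absolutely irreducible. Since $L$ is algebraically closed in $R_1[1/p]$, the character $\eta^n$ does not take its values in $L$. So the centre does not act by scalars.
\end{remark}

\subsection{Cocompact lattices}

In this section $G=\PGL_2(F)$, and $L$ is arbitrary. The group $Z$ is the diagonal torus, $B=ZU$ is lower triangular and $N$ is upper unipotent. Put $t={\rm diag}(\pi_F,1)$, so that $Z=t^{\mathbb{Z}}Z^0$. Let $N_m\subset N$ and $U_m\subset U$ be the subgroups whose off-diagonal entry lies in $\pi_F^mO_F$. Thus $tN_mt^{-1}=N_{m+1}$ and $t^{-1}U_mt=U_{m+1}$. On $N_0$-invariant vectors we have the Hecke operator
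$$\theta=\sum_{n\in N_0/N_1}nt.$$
We identify $C_c^\infty(N,\tau)$ with the space of functions in $\Ind\tau$ which are supported on the big cell $BN$. Then $t^mf_x$ is the function equal to $t^mx$ on $N_m$ and to $0$ on the rest of $N$. Moreover $\theta f_x=f_{tx}$, and $zf_x=f_{zx}$ for $z\in Z^0$.

The character which we shall find in $C(\Gamma\backslash G,L)$ need not have generic reduction. We therefore begin with two elementary lemmas which replace lemma \ref{sub}. In both of them, $\tau$ is a smooth $O_L[Z]$-module which is a union of finite submodules.

\begin{lemma}\label{cell}
Let $V\subset C_c^\infty(N,\tau)$ be a $ZN$-stable submodule. Then $\tau'=\{x:f_x\in V\}$ is $Z$-stable and $V=C_c^\infty(N,\tau')$.
\end{lemma}

\begin{proof}
The module $\tau'$ is stable under $Z^0$ and, using $\theta$, under $t$. It is then stable under $t^{-1}$, because every element of $\tau$ is fixed by a positive power of $t$. The translates $nt^mf_x$ with $x\in\tau'$ span $C_c^\infty(N,\tau')$, so $V$ contains this module.

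If $V$ is larger, its image in $C_c^\infty(N,\tau/\tau')$ contains a nonzero function supported on some $N_m$. The $O_L[N_m]$-module generated by this function is a finite $p$-group. It thus contains a nonzero vector fixed by the pro-$p$ group $N_m$, that is, a nonzero constant function on $N_m$. So $t^mf_x\in V$ for some $x\notin\tau'$, which is absurd.
\end{proof}

\begin{lemma}\label{adj}
Let $V$ be a smooth $O_L[G]$-module, and let $j:\tau\to V^{N_0}$ be a $Z^0$-equivariant $O_L$-linear map with $j(tx)=\theta j(x)$. There is a unique $G$-equivariant map $\Phi:\Ind\tau\to V$ such that $\Phi(f_x)=j(x)$.
\end{lemma}

\begin{proof}
The $f_x$ generate $\Ind\tau$, so $\Phi$ is unique, and we may assume that $\tau$ is finite. For each $m$, the rule $nt^mf_x\mapsto nt^mj(x)$ defines a map on the $N_m$-invariants of $C_c^\infty(N,\tau)$. These maps are compatible, because $f_x=\theta f_{t^{-1}x}$ and $j(x)=\theta j(t^{-1}x)$. We obtain a $ZN$-equivariant map $\Phi$ on $C_c^\infty(N,\tau)$.

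We claim that $\Phi(gf)=g\Phi(f)$ whenever $f$ and $gf$ both lie in $C_c^\infty(N,\tau)$. For large $m$, the function $f$ is a sum of terms $nt^mf_x$ with $n^{-1}$ in its support. The condition on $gf$ gives $gn=n'zu$, where $n'\in N$, $z\in Z$, and $u$ lies in a compact subset of $U$ independent of $m$. For large $m$, the element $t^{-m}ut^m$ fixes all the $f_x$ and all the $j(x)$. Then $gnt^mf_x=n'zt^mf_x$ and $gnt^mj(x)=n'zt^mj(x)$, and the claim follows.

Every element of $\Ind\tau$ can be written $\sum g_ih_i$ with $h_i\in C_c^\infty(N,\tau)$, and we send it to $\sum g_i\Phi(h_i)$. We must check that this is $0$ if $\sum g_ih_i=0$. Cutting by a fine enough partition of $B\backslash G$ into compact open sets, we may assume that all the $g_ih_i$ have the same support. Then $g_1^{-1}g_ih_i\in C_c^\infty(N,\tau)$ for all $i$, and the claim gives $\sum g_i\Phi(h_i)=g_1\Phi(\sum g_1^{-1}g_ih_i)=0$.
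\end{proof}

\begin{proposition}\label{closed}
Let $R$ be a compact domain such that $R[1/p]$ is a field, and let $\chi:Z\to R^\times$ be a generating character with $\chi^2\neq1$. Then every nonzero equivariant map $\Phi$ from $\Pi_\chi$ to a unitary representation $V$ is a closed embedding. In particular $\Pi_\chi$ is irreducible.
\end{proposition}

\begin{proof}
We may assume that $\Phi(\Pi_\chi^\circ)\subset V^\circ$. The $f_x$ generate $\Pi_\chi$ topologically. So there is a linear form $\lambda$ on $V$, with $\lambda(V^\circ)\subset O_L$, such that $x\mapsto\lambda(\Phi(f_x))$ is nonzero. This form on $\sigma_R$ is the evaluation at some nonzero $r\in R$. Choose $z\in Z$ with $\chi(z)^2\neq1$. Since $R[1/p]$ is a field, there is an integer $m$ such that both $r$ and $\chi(z)^2-1$ divide $\varpi^m$ in $R$.

Put $\tau_n=\sigma_R^\circ/\varpi^n$, and let $\kappa$ be the kernel of $\Ind\tau_n\to V^\circ/\varpi^n$. By lemma \ref{cell}, $\kappa\cap C_c^\infty(N,\tau_n)=C_c^\infty(N,\tau')$, where $\tau'$ is stable under $Z$ and hence under $R$. For $x\in\tau'$ and $r'\in R$ we have $f_{r'x}\in\kappa$, so $x(rr')=0$ in $O_L/\varpi^n$. It follows that $\varpi^m\tau'=0$.

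The complement of the big cell in $B\backslash G$ is a single point, and $N$ acts trivially on the fibre at that point. So $(n'-1)\kappa\subset C_c^\infty(N,\tau')$ for all $n'\in N$, and $N$ acts trivially on the $G$-module $\varpi^m\kappa$. So does the normal subgroup generated by $N$, which is the image of $\SL_2(F)$ and contains $z^2$. For $f\in\varpi^m\kappa$ and $g\in G$ we get
$$\chi(z)^2f(g)=f(g\cdot g^{-1}z^2g)=f(g).$$
Hence $\varpi^{2m}\kappa=0$. Take $n=2m+1$. An element $f\in\Pi_\chi^\circ$ which is not divisible by $\varpi$ then has $\Phi(f)\notin\varpi^nV^\circ$. So $\Phi$ is bounded below, and is a closed embedding. Applying this to the quotient by a proper closed subrepresentation proves the last assertion.
\end{proof}

\begin{proof}[Proof of theorem \ref{lattice}]
Let $R=R_1$ and $E=R[1/p]$. Choose a continuous character $\chi_0:Z^0\simeq O_F^\times\to1+\mm_R$ whose values span a dense submodule of $R$.

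\textbf{Step 1} We construct the ordinary forms of weight $\chi_0$. Let $A$ be a nonzero finite quotient of $R$ by an open ideal. Let $S(A)$ be the module of locally constant functions $\phi:\Gamma\backslash G\to A$ such that $\phi(gzn)=\chi_0(z)\phi(g)$ for $z\in Z^0$ and $n\in N_0$. The Iwahori subgroup $I=U_1Z^0N_0$ acts freely on $\Gamma\backslash G$, with a finite number $h$ of orbits. Hence $S(A)\simeq C^\infty(U_1,A)^h$. This module is free over $A$, and its formation commutes with passage to quotients of $A$.

Choose $m_A\geq1$ such that $\chi_0$ is trivial in $A$ on $1+\pi_F^{m_A}O_F$. For $m\geq m_A$, the submodule $S_m(A)$ of $U_m$-invariant functions is finite, and $S(A)$ is the union of these submodules. For $u\in U_m$ and $n\in N_0$ we can write $un=n'zu'$ with $n'\in nN_1$, $z\in1+\pi_F^mO_F$ and $u'\in U_m$. Since $t^{-1}u't\in U_{m+1}$, it follows that
$$\theta S_{m+1}(A)\subset S_m(A).$$
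So $e=\lim\theta^{n!}$ is a well defined idempotent of $S(A)$, with image in $S_{m_A}(A)$. The module $eS(A)$ is thus finite and free over the local ring $A$, of rank $d=\dim_keS(k)$. Passing to the limit over $A$, we obtain a free $R$-module $P$ of rank $d$, on which $\theta$ is invertible. It consists of continuous functions $\Gamma\backslash G\to R$. By Nakayama's lemma, evaluation at $d$ suitable points identifies $P$ with $R^d$.

\textbf{Step 2} We have $d>0$. Indeed, $S(k)$ contains the functions on $\Gamma\backslash G/I$. This is the set of oriented edges of the quotient of the Bruhat--Tits tree by $\Gamma$, a finite $(q+1)$-regular graph. The operator $\theta$ sums over the $q$ edges which continue a given edge without backtracking. The graph carries a nonzero cycle with coefficients in $k$. This is a function $\phi$ with $\phi(\bar\epsilon)=-\phi(\epsilon)$ whose sum over the edges leaving any vertex is zero. It satisfies $(\theta\phi)(\epsilon)=-\phi(\bar\epsilon)=\phi(\epsilon)$, so it lies in $eS(k)$.

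\textbf{Step 3} Let $a$ be an eigenvalue of $\theta$ on $P$ in an algebraic closure of $E$, and put $R'=R[a]$. The characteristic polynomial of $\theta$ is monic over $R$, with invertible constant term. So $R'$ is finite over $R$, and $a$ is a unit of $R'$. Being a finitely generated submodule of a finite free $R$-submodule of $E(a)$, the ring $R'$ is a compact domain, and $R'[1/p]=E(a)$ is a field. Extend $\chi_0$ to a character $\chi:Z\to R'^\times$ by $\chi(t)=a$. It is generating, and $\chi^2\neq1$.

Choose a nonzero $\phi\in P\otimes_RR'$ with $\theta\phi=a\phi$. By step 1 it defines a nonzero continuous function $\Gamma\backslash G\to R'$. The map
$$j:\sigma_{R'}^\circ\to C(\Gamma\backslash G,O_L)^{N_0},\qquad j(x)=x\circ\phi,$$
is nonzero and $Z^0$-equivariant, and satisfies $j(tx)=\theta j(x)$. We apply lemma \ref{adj} modulo each $\varpi^n$ and pass to the limit. This gives a nonzero equivariant map $\Pi_\chi\to C(\Gamma\backslash G,L)$. By proposition \ref{closed}, it identifies $\Pi_\chi$ with an irreducible closed subrepresentation. By proposition \ref{ps}, its endomorphism algebra is the field $E(a)$, which is transcendental over $L$.
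\end{proof}

\begin{thebibliography}{AHHV}
\footnotesize

\bibitem[AHHV]{AHHV} N. Abe, G. Henniart, F. Herzig, M.-F. Vign\'eras, \emph{A classification of irreducible admissible mod $p$ representations of $p$-adic reductive groups}, J. Amer. Math. Soc. 30 (2017).

\bibitem[AHV]{AHV} N. Abe, G. Henniart, M.-F. Vign\'eras, \emph{Modulo $p$ representations of reductive $p$-adic groups: functorial properties}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[AH]{AH} N. Abe, F. Herzig, \emph{On the irreducibility of $p$-adic Banach principal series of $p$-adic reductive groups}, arXiv:2303.13287.

\bibitem[AW]{AW} K. Ardakov, S. Wadsley, \emph{On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. 178 (2013).

\bibitem[BT]{BT} A. Borel, J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965).

\bibitem[Dia]{Dia} B. Diarra, \emph{Sur quelques repr\'esentations $p$-adiques de $\zp$}, Indag. Math. 41 (1979).

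\bibitem[DS]{DS} G. Dospinescu, B. Schraen, \emph{Endomorphism algebras of admissible $p$-adic representations of $p$-adic Lie groups}, Represent. Theory 17 (2013), arXiv:1106.2446.

\bibitem[DwS]{DwS} B. Dwork, S. Sperber, \emph{Logarithmic decay and overconvergence of the unit root and associated zeta functions}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991).

\bibitem[Em]{Em} M. Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups I}, Ast\'erisque 331 (2010).

\bibitem[Hi]{Hi} H. Hida, \emph{Iwasawa modules attached to congruences of cusp forms}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem[Ke]{Ke} K. Kedlaya, \emph{On commutative nonarchimedean Banach fields}, Doc. Math. 23 (2018).

\bibitem[KM]{KM} J. Kramer-Miller, \emph{The monodromy of unit-root $F$-isocrystals with geometric origin}, Compos. Math. 158 (2022).

\bibitem[LS]{LS} D. Le, M. Singh, \emph{On the existence of nonadmissible irreducible smooth representations of $p$-adic $\GL_n$}, arXiv:2611.05552.

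\bibitem[ST]{ST} P. Schneider, J. Teitelbaum, \emph{Banach space representations and Iwasawa theory}, Israel J. Math. 127 (2002).

\bibitem[Vi1]{Vi1} M.-F. Vign\'eras, \emph{Banach $\ell$-adic representations of $p$-adic groups}, Ast\'erisque 330 (2010).

\bibitem[Vi2]{Vi2} M.-F. Vign\'eras, \emph{The right adjoint of the parabolic induction}, in Arbeitstagung Bonn 2013, Progr. Math. 319 (2016).

\end{thebibliography}

\end{document}
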